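\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{Assumption}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\shs}{\mathcal S}
\newcommand{\shf}{\mathcal F}
\newcommand{\shm}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{A short proof of uniqueness for stochastic Fokker--Planck\\
and porous media equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Summary.}
R\"ockner and Russo proved uniqueness for a stochastic Fokker--Planck equation
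whose diffusion coefficient is bounded, measurable and possibly degenerate, and
for a stochastic porous media equation. We obtain both theorems, under the
original hypotheses, from one short argument based on the real-valued It\^o
formula and the theorems of Plancherel and Fubini. The solution is never
regularized, and neither stochastic calculus in Hilbert spaces nor Gronwall's
lemma is used.

\medskip
\noindent{\bf 2020 AMS classification}: 35R60; 60H15; 35Q84.

\section{Introduction}

Fix $T>0$ and a probability space $(\Omega,\shf,P)$ with a filtration
$(\shf_t)_{t\in[0,T]}$ satisfying the usual conditions. Let $W^1,W^2,\dots$ be
independent $(\shf_t)$-Brownian motions and put $W^0_t=t$. The noise is the field
\[
\mu(t,\xi)=\sum_{j\ge0}e^j(\xi)W^j_t,\qquad t\in[0,T],\ \xi\in\R .
\]
The hypotheses on the coefficients are those of \cite{RR}.

\begin{Assumption}\label{Ae}
The real functions $e^j$, $j\ge0$, lie in $W^{1,\infty}(\R)$, and the numbers
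$c_j:=\|e^j\|_\infty+\|(e^j)'\|_\infty$ satisfy $\sum_{j\ge1}c_j^2<\infty$.
\end{Assumption}

\begin{Assumption}\label{Aa}
The field $a:[0,T]\times\R\times\Omega\to[0,\infty[$ is progressively measurable
and bounded.
\end{Assumption}

\begin{Assumption}\label{Apsi}
The function $\psi:\R\to\R$ is nondecreasing and Lipschitz, and vanishes at $0$.
\end{Assumption}

Given $x_0\in\shs'(\R)$, we study the Fokker--Planck equation
\begin{equation}\label{FP}
\partial_t z=\partial^2_{\xi\xi}(az)+z\,\partial_t\mu,\qquad z_0=x_0,
\end{equation}
and the porous media equation
\begin{equation}\label{PME}
\partial_t X=\tfrac12\partial^2_{\xi\xi}\psi(X)+X\,\partial_t\mu,\qquad X_0=x_0 .
\end{equation}
Derivatives in $\xi$ are distributional and the noise acts in the It\^o sense;
see Remark \ref{Rsol} and Definition \ref{DPME}. R\"ockner and Russo
\cite[Theorems 3.1 and 4.2]{RR} showed that two solutions of \eqref{FP} coincide
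if their difference is a.s.\ in $L^2([0,T]\times\R)$, and that \eqref{PME} has at
most one solution which is a.s.\ in that space. No moments are assumed.

Deterministic Fokker--Planck equations are the subject of the monograph
\cite{BKRS}. Uniqueness for measurable degenerate $a$ and $\mu=0$ is due to
Blanchard, R\"ockner and Russo \cite{BlRR}, and was extended by Belaribi and Russo
\cite{BeR}. Equation \eqref{FP} with finitely many Brownian motions appears in
\cite{BRR14}. For porous media equations, distributional uniqueness goes back to
Brezis and Crandall \cite{BC}. We refer to \cite{BRR15} for existence in the
stochastic case and to \cite{BLR} for recent deterministic uniqueness results.

The proofs in \cite{RR} estimate the $H^{-1}$-norm of the difference of two
solutions. Since its drift lies only in $H^{-2}$, this takes some work. One
mollifies, applies It\^o's formula in a Hilbert space, and proves that every
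term, including the local martingale, converges as the mollification is removed.
Stopping times, Gronwall's lemma and Fatou's lemma then finish the proof.
Alternatively, one can invoke the It\^o formula of the variational theory
\cite{KR} for the triple $L^2\subset H^{-1}\subset H^{-2}$. That formula contains
the same difficulty: the shortest proof of it known to us, Krylov's \cite{K},
also regularizes, uses the Hilbert space formula and passes to the limit.

We do not establish an It\^o formula for the norm at all. For a single test
function, the real-valued formula gives an inequality between expectations of
time integrals. We apply it to $\exp(-\ii k\xi)/\cosh\xi$ and integrate in $k$
against $(1+k^2)^{-1}$. This factor cancels the two derivatives in the drift, so
that the integral converges absolutely and Fubini's theorem replaces the passage
to the limit. One random exponential weight in time supplies all the
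integrability and also does the work of Gronwall's lemma.

The ingredients have precedents. The choice of $H^{-1}$, its multiplier bound and
the absorption of lower order terms by the dissipation are taken from \cite{RR}
and its predecessors cited above. Applying the scalar It\^o formula to a family
of test functions and integrating over the family is a familiar device; Kurtz and
Xiong \cite{KX} use it with heat kernels whose variance then tends to zero.
Random exponential weights were used by Schmalfuss \cite{S} to prove uniqueness
for the stochastic Navier--Stokes equation, and exponential weights in space are
classical for parabolic equations. Our contribution is a combination of these
devices in which the approximation argument disappears.

Section \ref{S2} fixes notation. Section \ref{S3} proves uniqueness for
\eqref{FP} by way of Proposition \ref{P}, which contains the whole argument.
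Section \ref{S4} applies the same proposition to \eqref{PME}.

\section{Preliminaries}\label{S2}

We write $\shs$ for the Schwartz space on $\R$, $\shs'$ for its dual, and $\shm$
for the finite signed Borel measures, with total variation norm
$\|\cdot\|_{\rm var}$. The bracket $\ip f\varphi$ is the bilinear pairing
$\int f\varphi$, and $\|\cdot\|$ is the norm of $L^2=L^2(\R)$. Functions are real
unless stated otherwise. Put
\[
\hat f(k)=\int_\R f(\xi)\exp(-\ii k\xi)\dd\xi,\qquad
\nu(\mathrm dk)=\frac{\mathrm dk}{2\pi(1+k^2)},\qquad
\|f\|_{-1}=\|\hat f\|_{L^2(\nu)} .
\]
Thus $\|\cdot\|_{-1}$ is the $H^{-1}$-norm, dual to
$\|g\|_{H^1}=(\|g\|^2+\|g'\|^2)^{1/2}$. For $f,g\in L^2$, Plancherel's theorem
gives
\begin{equation}\label{Pl}
\int_\R(1+k^2)\,\overline{\hat f}\,\hat g\dd\nu=\ip fg,\qquad
\|\hat f\|_{L^2(\nu)}\le\|f\|,\qquad \|k\hat f\|_{L^2(\nu)}\le\|f\| .
\end{equation}
By the product rule,
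$\|e^jg\|_{H^1}\le\|e^j\|_\infty\|g\|_{H^1}+\|(e^j)'\|_\infty\|g\|
\le c_j\|g\|_{H^1}$. By duality,
\begin{equation}\label{mult}
\|e^jf\|_{-1}\le c_j\|f\|_{-1},\qquad f\in L^2,\ j\ge0 .
\end{equation}

Here is our convention on measurability. Let $z$ be a progressively measurable
$\shs'$-valued process. The quantity $\|z_s\|\in[0,\infty]$ is the supremum of
$\ip{z_s}\varphi$ over a fixed countable set of test functions, so it is
progressively measurable. Suppose that $\int_0^T\|z_s\|^2\dd s<\infty$ a.s. Then
$z_s1_{\{\|z_s\|<\infty\}}$ is a progressively measurable process in the separable
space $L^2$, equal to $z_s$ for $\mathrm ds\otimes\mathrm dP$-almost every
$(s,\omega)$. We use this version under time integrals, with the same notation.

Only real-valued stochastic calculus is needed, as in \cite[Chapter IV]{RY}. If
the $\sigma^j$ are real progressively measurable processes and
$A_t=\int_0^t\sum_{j\ge1}(\sigma^j_s)^2\dd s$ is a.s.\ finite, then
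$\sum_{j\ge1}\int_0^t\sigma^j_s\dd W^j_s$ is a continuous local martingale with
quadratic variation $A$. A sequence of such integrals tends to zero in
probability if the quadratic variations do. A continuous local martingale which
starts at $0$ and is bounded below by a constant is a supermartingale.

\section{Uniqueness for the Fokker--Planck SPDE}\label{S3}

The following is Theorem 3.1 of \cite{RR}.

\begin{theo}\label{TFP}
Let Assumptions \ref{Ae} and \ref{Aa} hold. Let $z^1,z^2$ be measurable random
fields with paths a.s.\ in $C([0,T];\shs')$ and with values in $\shm$ for $t>0$.
Assume that
\begin{enumerate}
\item[i)] $z^1-z^2\in L^2([0,T]\times\R)$ a.s.;
\item[ii)] $z^1-z^2$ is progressively measurable as an $\shs'$-valued process;
\item[iii)] for $m=1,2$, $z^m$ solves \eqref{FP} and
$\int_0^T\|z^m_s\|_{\rm var}^2\dd s<\infty$ a.s.
\end{enumerate}
Then, almost surely, $z^1_t=z^2_t$ for all $t\in[0,T]$.
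\end{theo}

\begin{rem}\label{Rsol}
That $z^m$ solves \eqref{FP} means that, for each $\varphi\in\shs$ and
$t\in[0,T]$, a.s.,
\begin{equation}\label{FPweak}
\ip{z^m_t}\varphi=\ip{x_0}\varphi
+\int_0^t\!\!\int_\R a(s,\xi)\varphi''(\xi)\,z^m_s(\mathrm d\xi)\dd s
+\sum_{j\ge0}\int_0^t\!\!\int_\R e^j(\xi)\varphi(\xi)\,z^m_s(\mathrm d\xi)\dd W^j_s .
\end{equation}
\end{rem}

The difference $z=z^1-z^2$ satisfies an equation with drift $(az)''$. All we need
to know about $u=az$ is the inequality \eqref{mono} below.

\begin{prop}\label{P}
Let Assumption \ref{Ae} hold. Let $z$ be a progressively measurable process with
a.s.\ continuous paths in $\shs'$ and $\int_0^T\|z_s\|^2\dd s<\infty$ a.s. Let $u$
be a progressively measurable $L^2$-valued process such that, for a constant
$L>0$,
\begin{equation}\label{mono}
u^2\le Lzu\qquad\text{almost everywhere}.
\end{equation}
Suppose that, for each $\varphi\in\shs$ and $t\in\,]0,T]$, a.s.,
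\begin{equation}\label{weak}
\ip{z_t}\varphi=\int_0^t\ip{u_s}{\varphi''}\dd s
+\sum_{j\ge0}\int_0^t\ip{e^jz_s}\varphi\dd W^j_s .
\end{equation}
Then, almost surely, $z_t=0$ for all $t\in[0,T]$.
\end{prop}

\begin{proof}
Note that \eqref{mono} implies $|u|\le L|z|$. Set
\[
\lambda=1+8L+2c_0+\sum_{j\ge1}c_j^2,\qquad
\rho_t=\exp\Big(-\lambda t-\int_0^t\|z_s\|^2\dd s\Big).
\]
Almost surely $\rho>0$ and $\rho_s\|z_s\|^2\le-\dot\rho_s$ for almost every $s$,
so that
\begin{equation}\label{rho}
\int_0^T\rho_s\|z_s\|^2\dd s\le1 .
\end{equation}
For a real or complex Schwartz function $\varphi$, define
\[
Q_s(\varphi)=2\Re\Big[\overline{\ip{z_s}\varphi}\,
\big(\ip{u_s}{\varphi''}+\ip{e^0z_s}\varphi\big)\Big]
+\sum_{j\ge1}|\ip{e^jz_s}\varphi|^2-\lambda|\ip{z_s}\varphi|^2 .
\]
By the Cauchy--Schwarz inequality, $|Q_s(\varphi)|\le K_\varphi\|z_s\|^2$ with a
deterministic constant $K_\varphi$.

\medskip\noindent
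{\it Step 1: one test function.} We claim that
\begin{equation}\label{pos}
E\int_0^T\rho_s\,Q_s(\varphi)\dd s\ge0 .
\end{equation}
Since $Q_s(\varphi)=Q_s(\Re\varphi)+Q_s(\Im\varphi)$, we may take $\varphi$ real.
Both sides of \eqref{weak} are continuous in $t$, so $Y_t=\ip{z_t}\varphi$ is a
real continuous semimartingale with $Y_0=0$. It\^o's formula gives
\[
0\le\rho_tY_t^2+\int_0^t\rho_s\|z_s\|^2Y_s^2\dd s
=\int_0^t\rho_s\,Q_s(\varphi)\dd s+N_t,
\]
where $N$ is a continuous local martingale with $N_0=0$. By \eqref{rho},
$N\ge-K_\varphi$. Hence $N$ is a supermartingale, $EN_T\le0$, and \eqref{pos}
follows.

\medskip\noindent
{\it Step 2: a deterministic estimate.} Let $\theta=1/\cosh\in\shs$. From
$\theta'=-\theta\tanh$ and $\theta''=\theta(1-2\theta^2)$ we get
$|\theta'|,|\theta''|\le\theta\le1$. For $k\in\R$ put
$\varphi_k(\xi)=\theta(\xi)\exp(-\ii k\xi)$.

Fix $(s,\omega)$ such that \eqref{mono} holds a.e.\ on $\R$, and write
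$v=\theta z_s$, $w=\theta u_s$. Then
\[
\ip{z_s}{\varphi_k}=\hat v(k),\qquad
\ip{e^jz_s}{\varphi_k}=\widehat{e^jv}(k),\qquad
\ip{u_s}{\varphi_k''}=-(1+k^2)\hat w(k)+R(k),
\]
where $R(k)=\big((\theta+\theta'')u_s\big)^{\wedge}(k)
-2\ii k\,(\theta'u_s)^{\wedge}(k)$. By \eqref{Pl},
$\|R\|_{L^2(\nu)}\le4\|w\|$. We now integrate
\[
Q_s(\varphi_k)=-2(1+k^2)\Re\big(\overline{\hat v}\,\hat w\big)
+2\Re\big(\overline{\hat v}\,R\big)
+2\Re\big(\overline{\hat v}\,\widehat{e^0v}\big)
+\sum_{j\ge1}\big|\widehat{e^jv}\big|^2-\lambda|\hat v|^2
\]
against $\nu$. By the Cauchy--Schwarz inequality, \eqref{Pl} and \eqref{mult},
the five terms have $L^1(\nu)$-norms at most
\[
2\|v\|\|w\|,\qquad 8\|v\|_{-1}\|w\|,\qquad 2c_0\|v\|_{-1}^2,\qquad
\sum_{j\ge1}c_j^2\,\|v\|_{-1}^2,\qquad\lambda\|v\|_{-1}^2 .
\]
As $\|v\|_{-1}\le\|v\|\le\|z_s\|$ and $\|w\|\le L\|v\|$, there is a deterministic
constant $K$ with
\begin{equation}\label{abs}
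\int_\R|Q_s(\varphi_k)|\,\nu(\mathrm dk)\le K\|z_s\|^2 .
\end{equation}
The first term integrates to $-2\ip vw$, which is at most $-\frac2L\|w\|^2$ by
\eqref{mono}. The last integrates to $-\lambda\|v\|_{-1}^2$. By the choice of
$\lambda$,
\begin{equation}\label{neg}
\begin{split}
\int_\R Q_s(\varphi_k)\,\nu(\mathrm dk)
&\le-\frac2L\|w\|^2+8\|v\|_{-1}\|w\|-(8L+1)\|v\|_{-1}^2\\
&=-\frac2L\big(\|w\|-2L\|v\|_{-1}\big)^2-\|v\|_{-1}^2
\;\le\;-\|\theta z_s\|_{-1}^2 .
\end{split}
\end{equation}

\medskip\noindent
{\it Step 3: conclusion.} The function $\rho_sQ_s(\varphi_k)$ is measurable in
$(s,\omega)$ and continuous in $k$, hence jointly measurable. By \eqref{abs} and
\eqref{rho} it is integrable for $\mathrm ds\otimes\mathrm dP\otimes\nu$. So
\eqref{pos}, Fubini's theorem and \eqref{neg} give
\[
0\le\int_\R\Big(E\int_0^T\rho_s\,Q_s(\varphi_k)\dd s\Big)\nu(\mathrm dk)
\le-E\int_0^T\rho_s\|\theta z_s\|_{-1}^2\dd s .
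\]
Since $\rho>0$ and $\theta>0$, almost surely $z_s=0$ for almost every $s$. By
continuity in $\shs'$, this holds for every $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TFP}]
Put $z=z^1-z^2$, $u=az$ and $L=1+\sup a$. By i) and ii), $z$ is as in Proposition
\ref{P}. The $L^2$-valued process $u$ is progressively measurable because $a$ and
$z$ are, and $u^2=a\,zu\le Lzu$. Subtracting the two equations \eqref{FPweak}
gives \eqref{weak}. Hence $z\equiv0$.
\end{proof}

\section{Uniqueness for the stochastic porous media equation}\label{S4}

We use the notion of solution of \cite[Definition 4.1]{RR}.

\begin{defi}\label{DPME}
A solution of \eqref{PME} is a random field $X$, progressively measurable as an
$\shs'$-valued process, with paths a.s.\ in
$C([0,T];\shs')\cap L^2([0,T];L^1_{\rm loc}(\R))$, such that for each
$\varphi\in C_c^\infty(\R)$ and $t\in\,]0,T]$, a.s.,
\begin{equation}\label{PMEweak}
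\ip{X_t}\varphi=\ip{x_0}\varphi+\frac12\int_0^t\ip{\psi(X_s)}{\varphi''}\dd s
+\sum_{j\ge0}\int_0^t\ip{e^jX_s}\varphi\dd W^j_s .
\end{equation}
\end{defi}

The following is Theorem 4.2 of \cite{RR}.

\begin{theo}\label{TPME}
Under Assumptions \ref{Ae} and \ref{Apsi}, any two solutions of \eqref{PME} which
satisfy
\begin{equation}\label{L2}
\int_0^T\!\!\int_\R X_s(\xi)^2\dd\xi\dd s<\infty\quad\text{a.s.}
\end{equation}
are indistinguishable.
\end{theo}

\begin{proof}
Let $X^1,X^2$ be two such solutions and let $2L>0$ be a Lipschitz constant of
$\psi$. Put $z=X^1-X^2$ and $u=\frac12(\psi(X^1)-\psi(X^2))$. Since
$f\mapsto\psi(f)$ is continuous on $L^2$, the process $u$ is progressively
measurable. Moreover $zu\ge0$ and $|u|\le L|z|$, so \eqref{mono} holds.

Subtracting the two equations \eqref{PMEweak} gives \eqref{weak} for
$\varphi\in C_c^\infty$. This space is dense in $\shs$, and each term of
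\eqref{weak} is continuous in probability with respect to $\varphi\in\shs$.
Indeed, the left side is continuous because $z_t\in\shs'$, the Lebesgue integrals
are bounded by $(L\|\varphi''\|+c_0\|\varphi\|)\int_0^T\|z_s\|\dd s$, and the local
martingale has quadratic variation at most
$\|\varphi\|^2\sum_{j\ge1}c_j^2\int_0^T\|z_s\|^2\dd s$. So \eqref{weak} holds on
$\shs$, and Proposition \ref{P} gives $z\equiv0$.
\end{proof}

\begin{rem}
The same proof allows growth at infinity: \eqref{L2} can be weakened to
\[
\int_0^T\!\!\int_\R\frac{X_s(\xi)^2}{\cosh\xi}\dd\xi\dd s<\infty\quad\text{a.s.},
\]
which covers, for instance, all bounded solutions. To see this, replace
$\|z_s\|^2$ by $\int\theta z_s^2$ in the definition of $\rho$ and in the bounds.
The only test functions needed are $\varphi=\Re\varphi_k$ and
$\varphi=\Im\varphi_k$. For these, $\varphi$, $\varphi'$ and $\varphi''$ are
bounded by multiples of $\theta$, so
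$|Q_s(\varphi)|\le K_\varphi\int\theta z_s^2$. Also
$\|v\|^2\le\int\theta z_s^2$, which gives the analogue of \eqref{abs}. Finally,
\eqref{weak} extends to such $\varphi$ through the cutoffs
$\chi(\cdot/n)\varphi$, where $\chi\in C_c^\infty$ equals $1$ near $0$. These
converge to $\varphi$ in $\shs$ and, together with their second derivatives, in
$L^2(\theta^{-1}\mathrm d\xi)$.
\end{rem}

\end{document}
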